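\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremi}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\code}{\mathcal{K}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ra}{\rightarrow}

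\begin{document}

\title[Supersingular K3 surfaces and selfproducts]
{Supersingular K3 surfaces as quotients of selfproducts of cuspidal rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schr\"oer, and later Kond\=o and Schr\"oer, obtained the supersingular K3 surfaces in
characteristic two with Artin invariant at most three by dividing the selfproduct of the
cuspidal cubic by a group scheme of order two. We allow cuspidal rational curves of any
arithmetic genus, and prove that every supersingular K3 surface in characteristic two is
birational to the quotient of a selfproduct by a finite group scheme. The group scheme
$\mu_4$ suffices up to Artin invariant nine, and each of the ten Artin invariants occurs
for an infinitesimal group scheme. On the other hand, we show that the bound three is
optimal, for all finite group schemes, if one either keeps the cuspidal cubic or requires
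that the minimal resolution of a diagonal quotient is itself a K3 surface.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $k$ be an algebraically closed ground field of characteristic two.
A K3 surface $X$ is \emph{supersingular} if its Picard number is $22$. The discriminant
of $\NS(X)$ is then $-2^{2\sigma_0}$, and the integer $1\leq\sigma_0\leq 10$ is the
\emph{Artin invariant} \cite{Artin 1974}. The classical Kummer construction does not
produce these surfaces, since the quotient of a supersingular abelian surface by the sign
involution is rational \cite{Shioda 1974a}, \cite{Katsura 1978}.

Schr\"oer \cite{Schroeer 2007} found a substitute. He let $\alpha_2$ act on the
selfproduct $C\times C$ of the cuspidal cubic, and showed that the minimal resolution of
the quotient is a supersingular K3 surface with $\sigma_0\leq 2$. Shimada and Zhang
\cite{Shimada; Zhang 2007} proved that all surfaces with $\sigma_0\leq 2$ arise.
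Using $\mu_2$ instead, Kond\=o and Schr\"oer \cite{Kondo; Schroeer 2021} obtained exactly
the surfaces with $\sigma_0\leq 3$. Matsumoto \cite{Matsumoto 2024} replaced $C\times C$
by nonnormal surfaces that need not be products; his inseparable Kummer surfaces have
$\sigma_0\leq 5$.

The aim of this paper is to reach all supersingular K3 surfaces while retaining the
selfproduct. By a \emph{cuspidal rational curve} we mean an integral projective curve $D$
whose normalization is a bijection $\PP^1\ra D$. The letter $C$ is reserved for the one of
arithmetic genus one. An action on $D_1\times D_2$ is \emph{diagonal} if it is induced by
actions on the factors. As in \cite{Schroeer 2007}, these two actions may differ even if
$D_1=D_2$. Our first main result is:

\begin{theoremi}
\label{main all}
A K3 surface $X$ is supersingular if and only if it is birational to $(D\times D)/G$, for
some cuspidal rational curve $D$ and some finite group scheme $G$ acting diagonally.
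One may take $G=\mu_4$ if $\sigma_0\leq 9$, and $G=\mu_4\times(\ZZ/2\ZZ)^2$ if
$\sigma_0=10$.
\end{theoremi}

The proof also exhibits $X$ as a birational model of $(C\times D)/\mu_4$ or
$(C\times D)/(\mu_4\times\ZZ/2\ZZ)$, with an action that is free outside a finite set.
That $X$ is unirational has been known since the work of Rudakov and Shafarevich
\cite{Rudakov; Shafarevich 1978}; the point here is the product structure.
Artin invariant ten does not by itself force an \'etale factor in $G$:

\begin{theoremi}
\label{main infinitesimal}
For each $1\leq\sigma_0\leq 10$ there is a supersingular K3 surface with Artin invariant
$\sigma_0$ that is birational to a diagonal quotient $(D\times D)/\mu_4$ or
$(D\times D)/\mu_8$, with $D$ a cuspidal rational curve.
\end{theoremi}

We do not know whether \emph{every} surface with $\sigma_0=10$ is such a quotient by an
infinitesimal group scheme.

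Theorem \ref{main all} differs from the earlier constructions in two respects. The curve
$D$ may have higher arithmetic genus, and the minimal resolution of the quotient may be a
blowing up of $X$ rather than $X$ itself. Our last main result says that both changes are
unavoidable as soon as $\sigma_0\geq 4$, whatever group scheme one uses:

\begin{theoremi}
\label{main optimal}
For a K3 surface $X$, the following are equivalent:
\begin{enumerate}
\item[(i)] $X$ is supersingular with $\sigma_0\leq 3$.
\item[(ii)] There is a birational morphism $X\ra (D_1\times D_2)/G$, for some cuspidal
rational curves $D_1,D_2$ and some finite group scheme $G$ acting diagonally.
\item[(iii)] $X$ is birational to $(C\times C)/G$, for some action of some finite group
scheme $G$ on $C\times C$.
\end{enumerate}
\end{theoremi}

That (i) implies (ii) and (iii) is the theorem of Kond\=o and Schr\"oer. The converse
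implications are new.

The idea behind Theorem \ref{main all} is to regard a quasielliptic fibration as a twist of
$C$ by $\mu_4\times\ZZ/2\ZZ$. We start from equations going back to Queen \cite{Queen 1971},
in the global form that Katsura and Sch\"utt \cite{Katsura; Schuett 2024} developed for
Enriques surfaces. Two further observations are needed. First, the fibrations without
section that we use are split by an Artin--Schreier covering that is again a rational
curve. Second, the resulting two actions of $\mu_4$ on the rational function field can be
made regular on one and the same singular curve. Twisting singular curves by
infinitesimal group schemes goes back to Bombieri and Mumford \cite{Bombieri; Mumford 1976},
and was studied in general by Brion \cite{Brion 2022} and by Hilario and Schr\"oer
\cite{Hilario; Schroeer 2023}.

Here is the plan of the paper. In Section \ref{gradings} we construct curves carrying two
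prescribed actions. Section \ref{quasielliptic} contains the equations for quasielliptic
K3 surfaces, and in Section \ref{lattices} we find a suitable fibration on each
supersingular K3 surface. Theorem \ref{main all} is proved in Section \ref{selfproducts},
and Theorem \ref{main infinitesimal} in Section \ref{ten}. The last two sections are
devoted to Theorem \ref{main optimal}.

\section{Gradings and cuspidal rational curves}
\label{gradings}

In this section we describe actions of $\mu_e$ on cuspidal rational curves, where $e=2^m$.
Put $L=k(s)$ and $K=L^e=k(s^e)$. Each nonsquare $f\in L$ yields a decomposition
$$
L=K\oplus Kf\oplus\ldots\oplus Kf^{e-1}.
$$
This is a $\ZZ/e\ZZ$-grading with $f$ in degree one, that is, an action of $\mu_e$.
We call it the \emph{$f$-grading}.

Let $\PP^1$ be the projective line with function field $K$, and let $\shA\subset L$ be a
coherent $\O_{\PP^1}$-subalgebra with generic stalk $L$. Then $D=\Spec(\shA)$ is a cuspidal
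rational curve with function field $L$. We say that $D$ is \emph{adapted} to $f$ if $\shA$
is a graded subsheaf for the $f$-grading. In this case $\mu_e$ acts on $D$. Replacing $f$
by $hf^j$, with $h\in K^\times$ and $j$ odd, merely permutes the summands above. So it does
not affect the property of being adapted.

\begin{lemma}
\label{common model}
Let $f_1,f_2\in L$ be nonsquares whose sum is a square. Let $V\subset k$ be a finite
additive subgroup such that $f_1$ is invariant under the translations $s\mapsto s+v$,
$v\in V$. Then there is a cuspidal rational curve $D$ adapted to both $f_1$ and $f_2$,
on which these translations act.
\end{lemma}

\proof
By descending induction on $j$, we construct $V$-stable coherent algebras $\shA_j$ with
generic stalk $L^{2^j}$ that are graded for both gradings. Start with $\shA_m=\O_{\PP^1}$.
Suppose that $\shA_{j+1}$ is given, and put $h_i=f_i^{2^j}$. The functions $h_1+h_2$ and
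$h_1^2$ lie in $L^{2^{j+1}}$. Hence there is an effective divisor $B$ on $\PP^1$ such that
$\O(-B)(h_1+h_2)$ and $\O(-2B)h_1^2$ are contained in $\shA_{j+1}$. Enlarging $B$, we make
it $V$-stable. Then
$$
\shA_j=\shA_{j+1}\oplus\shA_{j+1}(-B)h_1=\shA_{j+1}\oplus\shA_{j+1}(-B)h_2
$$
is an algebra. The first description shows that it is $V$-stable and graded for $f_1$, the
second that it is graded for $f_2$. Take $D=\Spec(\shA_0)$.
\qed

\medskip
A translation that fixes $f$ preserves the $f$-grading, so it commutes with the
corresponding action of $\mu_e$. Next we compute quotients. We write $s_1,s_2$ for the
copies of $s$ on the two factors of a product.

\begin{lemma}
\label{function field}
Suppose $\mu_e$ acts on cuspidal rational curves $D_1,D_2$ with function field $L$, inducing
the gradings defined by $f_1,f_2$. Then the function field of $(D_1\times D_2)/\mu_e$ is
$k(s_1^e,s_2^e,z)$, where $z=f_1(s_1)/f_2(s_2)$.
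\end{lemma}

\proof
The products $f_1(s_1)^if_2(s_2)^j$ with $0\leq i,j<e$ form a basis of $k(s_1,s_2)$ over
$k(s_1^e,s_2^e)$, and have degree $i+j$. Those of degree zero modulo $e$ span
$k(s_1^e,s_2^e,z)$.
\qed

\medskip
Throughout the paper we set $\phi(s)=s^2+s$.

\begin{lemma}
\label{cubic}
The group scheme $\mu_4\times\ZZ/2\ZZ$ acts on $C$, through the $\phi$-grading and the
translation $s\mapsto s+1$.
\end{lemma}

\proof
The functions $x=s^4\phi^{-2}$ and $y=s^4\phi^{-3}$ parameterize the cuspidal cubic
$y^2=x^3+x$, and its cusp lies at $s=\infty$. They are homogeneous of degrees two and one,
so the grading comes from a linear action on $\PP^2$ that preserves the cubic. The
translation fixes $\phi$ and preserves the local ring $k+s^{-2}k[s^{-1}]_{(s^{-1})}$ of
the cusp.
\qed

\section{Quasielliptic fibrations}
\label{quasielliptic}

Let $X$ be a K3 surface with a quasielliptic fibration $\pi:X\ra\PP^1$, and let $F$ be the
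class of a fiber. The closure $E\subset X$ of the nonsmooth point of the generic fiber is
the \emph{curve of cusps}. It is purely inseparable of degree two over the base
(\cite{Bombieri; Mumford 1976}, Section 1). Choose homogeneous coordinates $t_0,t_1$ on
$\PP^1$, and put $t=t_1/t_0$. Let $\Sigma$ be the blowing up of $(0:0:1)$ in the plane with
coordinates $(t_0:t_1:x)$. The following is the analogue for K3 surfaces of the equations
in \cite{Katsura; Schuett 2024}, Section 4.

\begin{proposition}
\label{double cover}
The surface $X$ is, over $\PP^1$, the minimal resolution of a normal double covering
$S\ra\Sigma$ with equation
\begin{equation}
\label{queen}
u^2+qu=t_0t_1x^4+ax^2+rx+n.
\end{equation}
Here $q,a,r,n\in k[t_0,t_1]$ are forms of degrees $3,4,5,6$.
If $q\neq 0$, the coordinates can be chosen so that $q(1,t)$ is one of the polynomials
$t^2+t$, $t^2$, $1$.
\end{proposition}

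\proof
Each point of $E$ is a singular point of its fiber, and $E\cdot F=2$. So $E$ has
multiplicity one everywhere. Hence $E\simeq\PP^1$ and $E^2=-2$. The divisor $H=E+F$ has
$H\cdot E=0$ and $H^2=2$. Since $h^0(F)=2$ and $h^1(F)=0$, the exact sequence
$$
0\longrightarrow\O_X(F)\longrightarrow\O_X(H)\longrightarrow\O_E\longrightarrow 0
$$
shows that $H$ has no base points and $h^0(H)=3$. Together with $\pi$, this gives a
morphism $X\ra\Sigma$ of degree two, for which $E$ is the preimage of the exceptional
curve. Let $X\ra S\ra\Sigma$ be its Stein factorization. The first map contracts only
$(-2)$-curves in fibers of $\pi$, so $\omega_S=\O_S$. The second map is finite and flat.
Write $\shL^{-1}$ for the cokernel of $\O_\Sigma\ra\O_S$. Taking determinants in the
duality formula $\O_S\simeq\mathcal{H}om(\O_S,\omega_\Sigma)$, we get
$\shL=\omega_\Sigma^{-1}$. As $H^1(\Sigma,\shL)=0$, the covering has an equation
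$$
u^2+(g_1x^2+g_2x+g_3)u=h_2x^4+h_3x^3+h_4x^2+h_5x+h_6,
$$
with forms $g_i,h_i\in k[t_0,t_1]$ of degree $i$.

Consider the generic fiber in the coordinates $\xi=1/x$ and $v=u/x^2$. The generic point of
$E$ is given by $\xi=0$ and $v^2+g_1v=h_2$. It is purely inseparable of degree two over
$k(t)$, so $g_1=0$ and $h_2$ is not a square. It is also a nonsmooth point, so
differentiating with respect to $\xi$ gives $g_2v+h_3=0$ there. Since $v\notin k(t)$, we
have $g_2=h_3=0$.

Put $q=g_3$. If $q\neq 0$, a linear change of $t_0,t_1$ turns it into $t_0t_1(t_0+t_1)$,
$t_0t_1^2$ or $t_0^3$. Finally, write $h_2=\ell^2+ct_0t_1$ with $\ell$ linear and
$c\in k^\times$. Substituting $u+\ell x^2$ for $u$ and rescaling $x$, we reach
\eqref{queen} without changing $q$.
\qed

\begin{lemma}
\label{fibers}
If some fiber of $\pi$ is reduced and reducible, then $q\neq 0$. If all fibers are reduced,
then $q,r$ have no common zero on $\PP^1$, and in particular $q\neq 0$.
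\end{lemma}

\proof
If $q,r$ both vanish at $b\in\PP^1$, then \eqref{queen} becomes a square over $b$, and the
fiber $X_b$ is nonreduced. This gives the second assertion.
If they do not both vanish at $b$, then $S$ is smooth along $S_b$. Indeed, the partial
derivatives of \eqref{queen} with respect to $u,x$ are $q,r$, and along $\xi=0$ the
derivative with respect to $t$ or $t^{-1}$ equals one. So $X_b=S_b$. If moreover $q=0$,
this curve is homeomorphic to a line. Thus for $q=0$ all reduced fibers are irreducible.
\qed

\medskip
From now on we set $t_0=1$ and regard $q,a,r,n$ as polynomials in $t$.

\begin{proposition}
\label{normal form}
Suppose that {\rm (a)} the fibration has a section and a reduced reducible fiber, or that
{\rm (b)} all fibers are reduced. Then $X$ is birational, over $\PP^1$, to a surface
\begin{equation}
\label{twist}
w^2+w=\Delta(t)z^4+\lambda t,\qquad \Delta=tq^6+a^2q^4+r^4,
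\end{equation}
with $q\in\{t^2+t,\,t^2,\,1\}$ and $\lambda\in k$. In case {\rm (a)} one may take
$\lambda=0$.
\end{proposition}

\proof
In both cases $q\neq 0$, so we may assume that it is one of the three polynomials. As in
\cite{Katsura; Schuett 2024}, put $z=x/q^2$ and $w=u/q+aq^2z^2+rz+r^2z^2$. This transforms
\eqref{queen} into
\begin{equation}
\label{torsor}
w^2+w=\Delta z^4+n/q^2.
\end{equation}
A section differs from $E$, so it yields a solution of \eqref{torsor} in $k(t)$.
Translating $(w,z)$ by this solution removes the last term, which settles (a).

Now assume (b). Substituting $x+\ell$ and $u+c$ for $x$ and $u$, with polynomials of degree
$\deg\ell\leq 1$ and $\deg c\leq 3$, changes only the term $n$ in \eqref{queen}. It adds
$t\ell^4+a\ell^2+r\ell+c^2+qc$. Set $j=4-\deg q\in\{2,4\}$, and consider the homomorphism
of algebraic groups $\GG_a^2\times\GG_a^4\times\GG_a\ra\GG_a^7$ given by
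$$
(\ell,c,\mu)\longmapsto t\ell^4+a\ell^2+r\ell+c^2+qc+\mu t^jq^2.
$$
The target is the space of polynomials of degree at most six. The differential is
$$
(\ell,c,\mu)\longmapsto r\ell+q(c+\mu t^jq).
$$
We claim that it is injective. Suppose the right side vanishes. By Lemma \ref{fibers}, the
forms $q,r$ have no common zero. If $\deg q=2$, then $q$ divides $\ell$, so $\ell=0$.
If $q=1$, then $\deg r=5$, whereas the second summand has degree at most four, and again
$\ell=0$. Thus $c=\mu t^jq$. As $t^jq$ has degree four, we get $\mu=0$ and $c=0$.

So the homomorphism is \'etale, hence surjective, and we may achieve $n=\mu t^jq^2$. The
last term in \eqref{torsor} is then $(\lambda t)^j$, where $\lambda^j=\mu$. Adding
$\lambda t$ or $\lambda t+\lambda^2t^2$ to $w$, we replace it by $\lambda t$.
\qed

\section{Lattices and Artin invariants}
\label{lattices}

We now check that Proposition \ref{normal form} applies to each supersingular K3 surface
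$X$. We use the following results of Rudakov and Shafarevich
(\cite{Rudakov; Shafarevich 1983}, Sections 1, 3 and 8). The lattice $\NS(X)$ is even of
signature $(1,21)$, its discriminant group is $(\ZZ/2\ZZ)^{2\sigma_0}$, and all vectors in
the dual lattice have integral square. These properties determine the lattice up to
isometry. Furthermore, each primitive isotropic vector $F\in\NS(X)$ becomes, after applying
an isometry, the fiber class of an elliptic or quasielliptic fibration. The reducible
fibers correspond to the irreducible components of the root system of $F^\perp/\ZZ F$.
A component of rank $m-1$ belongs to a fiber with $m$ irreducible components, and a
component of type $A_1$ belongs to a reduced fiber.

Fibrations as in the next statement also occur in the work of Katsura, Kond\=o and Sch\"utt
\cite{Katsura; Kondo; Schuett 2024}. We give a direct argument with binary codes, whose use
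for these surfaces is due to Shimada \cite{Shimada 2004}.

\begin{proposition}
\label{existence}
If $\sigma_0\leq 9$, then $X$ has a quasielliptic fibration with a section and a reduced
reducible fiber. If $\sigma_0=10$, it has a quasielliptic fibration without section, all of
whose fibers are reduced.
\end{proposition}

\proof
Let $\code\subset\FF_2^{20}$ be a linear code that contains the all-one word
$\mathbf{1}$, and in which all weights are divisible by four. Take orthogonal vectors
$e_1,\ldots,e_{20}$ of square $-2$, and put
$$
W(\code)=\Big\{\tfrac12\sum x_ie_i\ \Big|\ x\in\ZZ^{20},\ (x\bmod 2)\in\code\Big\}.
$$
This is an even lattice. Its dual is given by the same formula with $\code^\perp$, so the
discriminant group is $\code^\perp/\code$, of dimension $20-2\dim\code$. Words in
$\code^\perp$ have even weight, hence dual vectors have integral square. The roots are the
$\pm e_i$ and the vectors $\frac12\sum\pm e_i$ supported on words of weight four.

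Divide the coordinates into three blocks of length six and two single coordinates.
Let $\code_6$ be spanned by the six words that equal $111100$ or $001111$ in one block
and vanish elsewhere. Let $\code_9$ be spanned by $\code_6$, the word $\mathbf{1}$, and
$$
101010\ \,101010\ \,000000\ \,1\ 1,\qquad 000000\ \,011010\ \,101010\ \,1\ 1.
$$
These nine words are independent and pairwise orthogonal, with weights divisible by four.
A word in $\code_9$ outside $\code_6$ has weight three in two of the blocks, or weight at
least two in all three blocks. So each word of weight four lies in a single block. For any
subcode $\mathbf{1}\in\code\subset\code_9$, it follows that the root system of $W(\code)$
has rank $20$ and at least five components, among them two of type $A_1$.

Let $U$ be the hyperbolic plane. If $\sigma_0\leq 9$, choose such a subcode of dimension
$10-\sigma_0$; then $\NS(X)\simeq U\oplus W(\code)$. If $\sigma_0=10$, take
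$\code=\langle\mathbf{1}\rangle$; then $\NS(X)\simeq U(2)\oplus W(\code)$, and the root
system is $20A_1$. A primitive isotropic vector in the first summand gives a fibration
whose reducible fibers have, in total, at least $20+5$ components. For an elliptic
fibration this number is bounded by the Euler number $c_2(X)=24$. So the fibration is
quasielliptic.

In the first case the generic fiber carries a divisor of degree one, hence a rational
point, and the $A_1$-components give reduced reducible fibers. In the second case all
intersection numbers with $F$ are even, so there is no section. The reducible fibers are
reduced, and so are the irreducible ones because $F$ is primitive.
\qed

\begin{corollary}
\label{all twists}
Each supersingular K3 surface is birational to a surface \eqref{twist}, with $\lambda=0$
if $\sigma_0\leq 9$ and $\lambda\neq 0$ if $\sigma_0=10$.
\end{corollary}

\proof
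Combine Propositions \ref{normal form} and \ref{existence}, and note that for $\lambda=0$
the equations $w=z=0$ define a section.
\qed

\section{Quotients of selfproducts}
\label{selfproducts}

In this section we prove Theorem \ref{main all}. It remains to identify the surfaces
\eqref{twist} with quotients.

\begin{theorem}
\label{construction}
Let $q\in\{t^2+t,\,t^2,\,1\}$, let $\Delta\in k[t]$ be the sum of $tq^6$ and a square, and let
$\lambda\in k$. Then there is a cuspidal rational curve $D$ such that the surface
$w^2+w=\Delta(t)z^4+\lambda t$ is birational to diagonal quotients $(D\times D)/G$ and
$(C\times D)/G'$. Here
$$
G=G'=\mu_4\quad\text{if $\lambda=0$},\qquad
G=\mu_4\times(\ZZ/2\ZZ)^2,\ \ G'=\mu_4\times\ZZ/2\ZZ\quad\text{if $\lambda\neq 0$}.
$$
The action of $G'$ on $C\times D$ is free outside a finite set.
\end{theorem}

\proof
We use Section \ref{gradings} with $e=4$. Define $\tilde\Delta\in k[s]$ by
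$\tilde\Delta(s)^4=\Delta(s^4)$. Since $q$ has coefficients in $\FF_2$, this polynomial is
the sum of $sq(s)^6$ and a square. Put
$$
(g_1,g_2)=
\begin{cases}
(\phi^7,\ \tilde\Delta) & \text{if $q=t^2+t$;}\\
(\phi,\ \tilde\Delta/q^6) & \text{if $q=t^2$ or $q=1$.}
\end{cases}
$$
In the first case both functions have derivative $\phi^6$. In the second case both have
derivative $1$, and $q^6$ is a fourth power. Thus $g_1,g_2$ are nonsquares whose sum is a
square, and a curve adapted to $g_1$ and $g_2$ is also adapted to $\phi$ and $\tilde\Delta$.

Suppose $\lambda=0$. Lemma \ref{common model} yields a curve $D$ adapted to $\phi$ and
$\tilde\Delta$. Let $\mu_4$ act on the first factor through the $\phi$-grading, and on the
second through the $\tilde\Delta$-grading. By Lemma \ref{function field}, the function
field of the quotient is generated by $w=s_1^4$, $t=s_2^4$ and
$z=\phi(s_1)/\tilde\Delta(s_2)$, which satisfy $w^2+w=\Delta(t)z^4$. By Lemma \ref{cubic},
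we may also take $C$ as the first factor.

Now suppose $\lambda\neq 0$. Choose $c\in k$ with $c^4\lambda=1$, and put
$$
\psi(s)=c(s^2+s),\qquad V=\psi^{-1}(\FF_2),\qquad f_1=\phi\circ\psi,\qquad
f_2=\tilde\Delta\circ\psi.
$$
The subgroup $V\subset k$ has order four and contains $\FF_2$, the kernel of $\psi$.
The function $f_1$ is invariant under $V$, and $f_2$ is invariant under $\FF_2$. We apply
Lemma \ref{common model} to $g_1\circ\psi$ and $g_2\circ\psi$. These are nonsquares because
$\psi$ is separable, and the first is a power of $f_1$. We obtain a curve $D$ adapted to
$f_1$ and $f_2$, on which $V$ acts. Let $G=\mu_4\times V$ act on $D\times D$ as follows:
the factor $\mu_4$ acts through the $f_1$-grading and the $f_2$-grading, and $v\in V$ acts by
$$
(s_1,s_2)\longmapsto(s_1+v,\ s_2+\psi(v)).
$$
The two actions commute. The functions
$$
t=\psi(s_2)^4,\qquad w=(\psi(s_1)+s_2)^4,\qquad z=f_1(s_1)/f_2(s_2)
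$$
are $G$-invariant, and
$$
w^2+w=f_1(s_1)^4+\phi(s_2)^4=\Delta(t)z^4+\lambda t.
$$
The subfield $k(\psi(s_2),\psi(s_1)+s_2)$ has index four in $k(s_1,s_2)$, so $k(t,w)$ has
index $64$. Since $(w^2+w+\lambda t)/\Delta$ is not a square in $k(t,w)$, the field
$k(t,w,z)$ has index $16$. The field of $G$-invariants has index $16$ as well: the
$\mu_4$-invariants have index four, and $V$ acts faithfully on them. So the two fields
coincide.

The subgroup $\FF_2\subset V$ acts trivially on the second factor. Its invariants on the
first factor form the field $k(s')$, where $s'=\psi(s_1)$. On this field
$G'=G/\FF_2$ acts through the $\phi(s')$-grading and the translation $s'\mapsto s'+1$.
So Lemma \ref{cubic} gives the second description. In both cases $G'$ acts freely on a
dense open subset of each factor, whence the last assertion.
\qed

\medskip
\emph{Proof of Theorem \ref{main all}.}
If $X$ is supersingular, apply Corollary \ref{all twists} and Theorem \ref{construction}.
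Conversely, a quotient of $D\times D$ is unirational, and unirational K3 surfaces are
supersingular \cite{Shioda 1974b}.
\qed

\begin{remark}
The construction can be run with explicit parameters. Take $q$ as above, any $\lambda\in k$,
and forms $a,r$ of degrees $4,5$ such that $r$ and the cubic form $q$ have no common zero.
Put $n=\lambda tq^2$. The double covering \eqref{queen} is smooth, by the proof of Lemma
\ref{fibers}, and has $\omega_S=\O_S$ and $H^1(S,\O_S)=0$. So it is a K3 surface, and it is
the minimal model of the quotients in Theorem \ref{construction}.
\end{remark}

\section{An infinitesimal quotient with Artin invariant ten}
\label{ten}

Supersingular K3 surfaces exist for each Artin invariant \cite{Rudakov; Shafarevich 1978}.
In light of Theorem \ref{main all}, we only need one example to prove Theorem
\ref{main infinitesimal}. Let $S\ra\PP^2$ be the double plane with affine equation
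$$
y^2=g(x,t),\qquad g=x^5+t^5x+t^3+t,
$$
and let $X\ra S$ be its minimal resolution.

\begin{proposition}
The surface $X$ is a supersingular K3 surface with $\sigma_0=10$.
\end{proposition}

\proof
We have $g_x=x^4+t^5$, $g_t=t^4x+t^2+1$ and $g_{xt}=t^4$. The singular points of the affine
part $S_0\subset S$ correspond to the $21$ distinct roots of $t^{21}+t^8+1$. They have type
$A_1$, because $g_{xt}$ does not vanish there. Along the line at infinity, two of the partial
derivatives of the homogenized sextic are $x^5$ and $t^5$, so there are no further
singularities. The preimage $y^2=t^5x$ of this line is integral. Thus $X$ is a K3 surface,
and the curve at infinity and the exceptional curves span a sublattice of rank $22$ and
discriminant $-2^{22}$ in $\NS(X)$, with quotient $\Cl(S_0)$. It suffices to show that
$\Cl(S_0)$ has at most two elements.

We use Samuel's method of logarithmic derivatives \cite{Samuel 1964}. The coordinate ring of
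$S_0$ is isomorphic to $k[x^2,t^2,g]$. Being normal, this is the kernel of the derivation
$\partial=g_t\,\partial/\partial x+g_x\,\partial/\partial t$ on $k[x,t]$. A Weil divisor on
$S_0$ pulls back to the divisor of a rational function $f$ on $\AA^2$. Outside a finite
set, $f$ is locally a unit times an invariant function. Hence $h=\partial(f)/f$ is a
polynomial, and it vanishes if and only if the Weil divisor is principal. This embeds
$\Cl(S_0)$ into the additive group $k[x,t]$. From $\partial^2=t^4\partial$ we get
$$
h^2=g_th_x+g_xh_t+t^4h.
$$
We check that $0$ and $t^4$ are the only solutions. Comparing degrees gives $\deg h\leq 4$,
and differentiating with respect to $x$ gives $h_{xt}=0$. So $h=\alpha+\beta x+\gamma t$,
where $\alpha,\beta,\gamma$ are polynomials in $\xi=x^2$ and $\tau=t^2$ of degrees at most
$2,1,1$. The equation becomes
$$
\alpha^2+\beta^2\xi+\gamma^2\tau=\alpha\tau^2+\beta(\tau+1)+\gamma\xi^2.
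$$
The quadratic part of $\alpha$ must be $0$ or $\tau^2$. After adding the solution $t^4$ if
necessary, we may write $\alpha=\alpha_0+\alpha_1\xi+\alpha_2\tau$, and likewise for
$\beta$ and $\gamma$. The coefficients of
$$
\xi\tau,\quad \xi^3,\quad \xi^2\tau,\quad \tau^3,\quad \xi,\quad 1,\quad \tau^2,\quad
\xi\tau^2,\quad \xi^2
$$
show, in this order, that
$\beta_1,\gamma_1,\gamma_2,\alpha_2,\beta_0,\alpha_0,\beta_2,\alpha_1,\gamma_0$ vanish.
\qed

\begin{proposition}
The surface $X$ is birational to a diagonal quotient $(D\times D)/\mu_8$, for some cuspidal
rational curve $D$.
\end{proposition}

\proof
Put $c=(t+1)/t^2$, so that $t^3+t=t^5c^2$. In the coordinates $x_1=x+c^2$ and
$y_1=y+cx_1^2+c^5$, the equation reads $y_1^2=x_1^5+(t^5+c^8)x_1$. Now set
$$
w=x_1^5/y_1^2,\qquad z=tx_1^2/y_1,\qquad t'=1/t.
$$
These functions generate the function field, because $x_1=wt^2/z^2$. They satisfy
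$f_1(w)=f_2(t')z^8$, where
$$
f_1(s)=s^3+s^4,\qquad f_2(s)=s^3+s^{16}+s^{24}.
$$
The polynomials $f_1,f_2$ are nonsquares with coefficients in $\FF_2$, and their sum is a
square. Apply Lemmas \ref{common model} and \ref{function field} with $e=8$.
\qed

\medskip
This completes the proof of Theorem \ref{main infinitesimal}.

\section{Quotients resolved by K3 surfaces}
\label{resolved}

In this section we prove that (ii) implies (i) in Theorem \ref{main optimal}. We begin with
three lemmas. The first reduces the problem to generically free actions.

\begin{lemma}
\label{reduction}
Let a finite group scheme $G$ act diagonally on a product $D_1\times D_2$ of cuspidal
rational curves, and let $Z$ be the normalization of the quotient. Without changing $Z$ or
its two projections to $\PP^1$, and without increasing the arithmetic genera of the curves,
we may assume that $G$ acts faithfully on each factor and $\dim\Lie(G)\leq 1$. Then $G$
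acts freely on a dense open subset of each factor.
\end{lemma}

\proof
The quotient $D/N$ of a cuspidal rational curve by a finite group scheme is again a cuspidal
rational curve. Its structure sheaf is the intersection of $\O_D$ with its function field,
so its arithmetic genus is at most that of $D$.

We use induction on the order of $G$. If the action on $D_1$ has a nontrivial kernel $N$,
replace $(D_1,D_2,G)$ by $(D_1,D_2/N,G/N)$, and likewise for $D_2$. Suppose both actions
are faithful and $\Lie(G)$ contains two independent vectors. They act as
$\delta_1+\delta_2$ and $h_1\delta_1+h_2\delta_2$, with nonzero vector fields $\delta_i$
and nonconstant rational functions $h_i$ on $D_i$. So they span all derivations of
$k(D_1\times D_2)$. Hence the invariants of the Frobenius kernel $N\subset G$ in this field
are the squares, and
$$
(D_1\times D_2)/N\longrightarrow D_1/N\times D_2/N
$$
is finite and birational. Replace $(D_1,D_2,G)$ by $(D_1/N,D_2/N,G/N)$.

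At the end, the stabilizer of a general closed point of $D_i$ has trivial Lie algebra and
no nontrivial rational points, so it is trivial.
\qed

\begin{lemma}
\label{odd order}
Let $X\ra Z$ be a birational morphism from a supersingular K3 surface to a normal projective
surface. Suppose $Z=Z'/\Gamma$, where $Z'$ is a normal surface and $\Gamma$ is a finite
group that acts freely outside a finite set and has a fixed point. Then $\Gamma$ has odd
order.
\end{lemma}

\proof
The group $\Gamma$ is a quotient of the local \'etale fundamental group of $Z$ at the image
of the fixed point. That point is smooth or a rational double point. By Matsumoto
(\cite{Matsumoto 2019}, Theorem 1.2), the rational double points on a K3 surface of infinite
height are of type $A_n$, $D_n^0$ or $E_n^0$, in the notation of Artin
\cite{Artin 1977}. Artin computed their fundamental groups in characteristic two: the group
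is cyclic of odd order for $A_n$, of order three for $E_6^0$, and trivial for $D_n^0$,
$E_7^0$, $E_8^0$.
\qed

\begin{lemma}
\label{discriminant}
Let $X$ be a supersingular K3 surface with a quasielliptic fibration having at most $m$
reducible fibers. Then $\sigma_0\leq m+1$. If there are at least $2^j$ sections, with
$j\geq 0$, then $\sigma_0\leq m-j$.
\end{lemma}

\proof
Let $F$ be the fiber class, and write $F\cdot\NS(X)=d\ZZ$. The curve of cusps shows that
$d\leq 2$, and $d=1$ if there is a section. We have
$2^{2\sigma_0}=d^2\,|\disc(F^\perp/\ZZ F)|$. The components of the fibers span a root
lattice $R\subset F^\perp/\ZZ F$ with quotient $\Pic^0(X_\eta)$, where $X_\eta$ is the
generic fiber. This group is killed by two, because $X_\eta$ is a twisted form of $C$, so it
is finite. Its order is at least the number of sections. Quasielliptic fibrations have no
fibers of type $\mathrm{I}_n$, so each reducible fiber contributes a factor of at most four
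to $|\disc R|$. Hence $2^{2\sigma_0}\leq d^2\,4^m/|\Pic^0(X_\eta)|^2$.
\qed

\medskip
For the rest of this section, suppose that $X$ satisfies condition (ii) of Theorem
\ref{main optimal}. Then $X$ is unirational, hence supersingular. We assume that the action
is as in Lemma \ref{reduction}, and write $\pi_1,\pi_2:X\ra\PP^1$ for the morphisms induced
by the projections. Let $Q=(D_1\times D_2)/G$, with normalization $Z$.

\begin{proposition}
\label{reduction to cubic}
We may assume $D_1=D_2=C$. The generic fibers of the projections $Q\ra C/G$ are then
regular, and $\pi_1,\pi_2$ are quasielliptic.
\end{proposition}

\proof
Put $L_i=k(D_i)$ and $K_2=L_2^G$. Since $\Spec(L_2)\ra\Spec(K_2)$ is a $G$-torsor, the
generic fiber $Q_\eta$ of the second projection satisfies
$Q_\eta\otimes_{K_2}L_2=D_1\otimes_kL_2$. Its normalization is the generic fiber $X_\eta$
of $\pi_2$. The latter is thus geometrically integral, and has arithmetic genus one by
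adjunction. So $X_\eta\otimes_{K_2}L_2$ is a partial normalization of $D_1\otimes_kL_2$ of
arithmetic genus one. It has a single singular point, which lies over a singular point of
$D_1$. The local ring there has colength one in a discrete valuation ring with residue
field $L_2$, so it equals $L_2+\maxid^2$. Consequently
$X_\eta\otimes_{K_2}L_2=C\otimes_kL_2$ for a partial normalization $C\ra D_1$.

The group scheme $G$ acts on $X_\eta\otimes_{K_2}L_2$ through $L_2$, and this lifts the
diagonal action on $D_1\otimes_kL_2$. Let $\Spec(R)\subset C$ be an affine open subset
stable under $G(k)$. The coaction on $L_1$ maps $R$ into
$$
\big(R\otimes L_2\otimes\O(G)\big)\cap\big(L_1\otimes\O(G)\big)=R\otimes\O(G).
$$
So the action lifts to $C$, and we may replace $D_1$ by $C$ without changing $Z$. After
that, $X_\eta\ra Q_\eta$ is an isomorphism. Now interchange the factors.
\qed

\medskip
Choose a coordinate $s$ on the smooth locus $\AA^1\subset C$. The automorphisms of $C$ over
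$k$ are the affine maps in $s$, and its vector fields are the $P(s)\,\partial/\partial s$ with
\begin{equation}
\label{vector fields}
P=\lambda_4s^4+\lambda_2s^2+\lambda_1s+\lambda_0
\end{equation}
(\cite{Schroeer 2007}, Section 3). Such a vector field does not vanish at the cusp if
$\lambda_4\neq 0$, as one sees by applying it to $s^{-3}$. For $i=1,2$, let $\nu_i$ be the
number of $G(k)$-orbits of closed points with nontrivial stabilizer scheme in the smooth
locus of the $i$-th factor.

\begin{proposition}
\label{reducible fibers}
The fibration $\pi_i$ has at most $\nu_i+1$ reducible fibers.
\end{proposition}

\proof
Take $i=2$. Let $T\subset\AA^1$ be the open subset of the second factor on which the action
is free, and put $Q_T=(C\times T)/G$. This is the part of $Q$ lying over the complement of
$\nu_2+1$ points of the base, and its fibers are irreducible. So it suffices to show that
$Q_T$ is regular, for then $X\ra Q$ is an isomorphism over $Q_T$.

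The map $C\times T\ra Q_T$ is a torsor, hence faithfully flat. Therefore $Q_T$ is regular
away from the image of the singular locus. Let $G_\infty$ be the stabilizer of the cusp, and
let $O=G/G_\infty\subset C$ be its schematic orbit. Then $O\times T$ is the preimage of a
closed subscheme $B\subset Q_T$ isomorphic to $T/G_\infty$, which is a regular curve. At the
generic point of $B$, the surface $Q_T$ is regular by Proposition \ref{reduction to cubic},
so $B$ is Cartier there. By flatness, $O\times T$ is Cartier at its generic point. It follows
that $O\subset C$ is a Cartier divisor, and by descent that $B$ is Cartier everywhere. Since
$B$ is regular, $Q_T$ is regular along $B$. (Compare the criteria in \cite{Schroeer 2007},
Section 2 and \cite{Brion 2022}, Section 4.)
\qed

\begin{proposition}
\label{fixed points}
We have $\nu_i\in\{0,1,2,4\}$. If $\nu_i=2$, then $G$ has a fixed point in the smooth locus
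of the $i$-th factor. If $\nu_i=4$, it has four such fixed points.
\end{proposition}

\proof
Let $G^0\subset G$ be the identity component, and $\Gamma=G(k)$. The normalization $Z'$ of
$(C\times C)/G^0$ is homeomorphic to $C\times C$. The group $\Gamma$ acts on $Z'$ freely
outside a finite set, it fixes the point lying over both cusps, and $Z'/\Gamma=Z$. By Lemma
\ref{odd order}, the order $m$ of $\Gamma$ is odd. So we may choose $s$ such that $\Gamma$
acts on the $i$-th factor by multiplication with the $m$-th roots of unity.

A K3 surface is not separably unirational, so $G^0$ is nontrivial. Let
$\delta=P\,\partial/\partial s$ be the vector field on the $i$-th factor given by a
generator of $\Lie(G)$. The points of $\AA^1$ with nontrivial stabilizer are the zeros of
$P$, together with the origin if $m>1$.

We claim that if $P$ has at least two zeros, then $G^0$ fixes each of them. The zero scheme
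of $\delta$ is the fixed scheme of the Frobenius kernel of $G$, hence it is $G$-stable. If
$\lambda_1\neq 0$, then $P$ is separable, and the claim follows because $G^0$ is connected.
If $\lambda_1=0$, then $P$ is a square, so $\lambda_4\neq 0$. Thus $G^0$ acts freely at the
cusp, and the orbit map embeds $G^0$ into $C$. The image lies in the nonsmooth subscheme of
$C$, defined by the Jacobian ideal, because this subscheme is $G$-stable. For the cusp
$y^2=x^3$ it is $\Spec k[x,y]/(x^2,y^2)$. All elements in the maximal ideal of this ring have
square zero. So $G^0$ equals its Frobenius kernel, and the claim holds again.

If $m=1$, then $\nu_i$ is the number of zeros of $P$, which is $0$, $1$, $2$ or $4$ by
\eqref{vector fields}, and we are done. If $m>1$, we use that $\delta$ is an eigenvector for
$\Gamma$, so the exponents occurring in $P$ are congruent modulo $m$. Either $P$ is a
monomial, and $\nu_i=1$. Or $m=3$ and $P=\lambda_4s^4+\lambda_1s$ with
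$\lambda_4\lambda_1\neq 0$. Then $\nu_i=2$, and $G$ fixes the origin.
\qed

\begin{theorem}
\label{bound}
The K3 surface $X$ has Artin invariant $\sigma_0\leq 3$.
\end{theorem}

\proof
We may assume $\nu_2\leq\nu_1$. Distinct fixed points on the first factor give distinct
sections of $\pi_2$. We apply Lemma \ref{discriminant} to $\pi_2$, using Propositions
\ref{reducible fibers} and \ref{fixed points}. If $\nu_2\leq 1$, there are at most two
reducible fibers. If $\nu_2=2$, there are at most three reducible fibers and at least one
section. If $\nu_2=4$, there are at most five reducible fibers and at least four sections.
In each case $\sigma_0\leq 3$.
\qed

\section{Arbitrary actions on the selfproduct of the cubic}
\label{arbitrary}

It remains to treat condition (iii) of Theorem \ref{main optimal}. Here we assume neither
that the action is diagonal, nor that the K3 surface maps to the quotient. Both turn out to
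be automatic.

\begin{proposition}
\label{automatic}
Let a finite group scheme $G$ act on $C\times C$, and suppose that the quotient is birational
to a K3 surface $X$. Then the action is diagonal, and $X$ is the minimal resolution of the
normalization $Z$ of the quotient.
\end{proposition}

\proof
The identity component of $\Aut_{C\times C}$ is the product of those of the factors
(\cite{Brion 2017}, Section 7.2). Automorphisms over $k$ lift to $\PP^1\times\PP^1$, so they
preserve or interchange the projections. Hence a subgroup scheme $G'\subset G$ of index at
most two acts diagonally. Let $Z'$ be the normalization of $(C\times C)/G'$. Then
$Z=Z'/\Gamma$, where $\Gamma=G/G'$ acts faithfully. A nonzero regular $2$-form $\omega$ on
$X$ defines effective canonical divisors $K_Z$ and $K_{Z'}$. In particular, $Z'$ is not
rational.

By Lemma \ref{reduction}, the generic fibers of the two projections $Z'\ra\PP^1$ are
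normalizations of twisted forms of integral curves of arithmetic genus at most one. If one
of them had genus zero, $Z'$ would be rational by Tsen's theorem. So both have genus one,
and $K_{Z'}$ has no horizontal component for either projection. As
$Z'\ra\PP^1\times\PP^1$ is finite, we get $K_{Z'}=0$. By the ramification formula,
$K_Z=0$, and $Z'\ra Z$ is \'etale in codimension one.

On the minimal resolution of $Z$, the divisor of $\omega$ is effective and exceptional, and
has nonnegative intersection with each exceptional curve. By negative definiteness it is
zero. So this resolution is a minimal surface, and thus isomorphic to $X$.

Finally, $X$ is unirational, hence supersingular. The group $\Gamma$ acts on $Z'$ freely
outside a finite set, and fixes the unique point lying over both cusps. Lemma
\ref{odd order} shows that $\Gamma$ is trivial.
\qed

\medskip
\emph{Proof of Theorem \ref{main optimal}.}
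By Kond\=o and Schr\"oer \cite{Kondo; Schroeer 2021}, each supersingular K3 surface with
$\sigma_0\leq 3$ is the minimal resolution of a quotient $(C\times C)/\mu_2$. So (i) implies
(iii). Proposition \ref{automatic} shows that (iii) implies (ii), and Theorem \ref{bound}
that (ii) implies (i).
\qed

\end{document}
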